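\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The limits of intermittency for stationary SQG]{The limits of intermittency for the stationary 2D surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much dissipation and how much regularity a singular stationary solution of the surface quasi-geostrophic equation can have. First, the unforced equation with dissipation $\Lambda^\gamma$ has a nonzero stationary solution in $\dot H^{-1/2}(\T^2)$ if and only if $\gamma<5/2$, while uniqueness for the Cauchy problem in $C_t\dot H^{-1/2}$ fails if and only if $\gamma\le 5/2$. Second, stationary flows are more rigid than Onsager scaling predicts. The Hamiltonian balance holds in $W^{s,p}$ for $s=\frac{3}{2p}-\frac12$ and $1<p<3$, although these spaces do not embed in $L^3$. In particular, for $\gamma\le1$ every unforced stationary solution in $H^{1/4}$ vanishes. Third, this criterion is sharp as $p\to1$. Without convex integration, we construct smoothly forced stationary inviscid flows which are smooth except at one point, and which dissipate the Hamiltonian there. It follows that the critical regularity for the stationary Hamiltonian balance in the scale $W^{s,1}$ is exactly $s=1$.
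\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}
This paper concerns the stationary dissipative surface quasi-geostrophic (SQG) equation
\begin{equation}\label{eq:SQG}
\dv(\theta u)+\Lambda^\gamma\theta=0,\qquad u=\nabla^\perp\psi,\qquad \psi=\Lambda^{-1}\theta,
\end{equation}
where $\theta$ is real and mean-zero on $\T^2$, $\Lambda=(-\Delta)^{1/2}$ and $\gamma>0$. We also consider the evolution equation
\begin{equation}\label{eq:evol}
\partial_t\theta+\dv(\theta u)+\Lambda^\gamma\theta=0 .
\end{equation}
The inviscid model describes the surface temperature of a rotating stratified fluid. Constantin, Majda and Tabak \cite{CMT} proposed it as a planar analogue of the 3D Euler equations. Its Hamiltonian is $\int\theta\psi=\|\theta\|_{\dot H^{-1/2}}^2$, and $\dot H^{-1/2}$ is the natural space on which the nonlinearity is defined \cite{Mar}.

Testing \eqref{eq:SQG} with $\psi$ shows that smooth solutions vanish. Isett and Vicol \cite{IV} proved that the nonlinearity drops out of this test whenever $\theta\in L^3$. At lower regularity the equation is flexible. Buckmaster, Shkoller and Vicol \cite{BSV} proved non-uniqueness for \eqref{eq:evol} when $\gamma<3/2$. In the inviscid case, Dai, Giri and Radu \cite{DGR} and Looi and Isett \cite{LI} reached the Onsager exponent for the Hamiltonian, and Bru\`e, Jin and Nguyen \cite{BJN} obtained flexibility slightly above $L^{4/3}$.

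For the stationary problem, Cheng, Kwon and Li \cite{CKL} found nonzero solutions in $\dot H^{-1/2}$ when $\gamma<3/2$. Gismondi and Radu \cite{GR} introduced intermittency, treated all $0<\gamma\le2$, and obtained solutions in $L^p$ for $p<4/3$. Their solutions are built below $\dot H^{-1/2}$. They satisfy the equation in a paraproduct sense, which comes from work on the planar Navier--Stokes equations \cite{LR,ABGN}.

Two questions remain after \cite{GR}. The first, raised there explicitly, is whether intermittency can produce solutions in $\dot H^{-1/2}$ itself for every dissipation exponent. We give the exact answer: solutions exist if and only if $\gamma<5/2$. The construction treats the dissipation as the leading term, and not as an error.

The second question concerns the tradeoff between regularity and intermittency. In \cite{GR} it appears as a restriction on the parameters of a scheme, and we ask which restrictions belong to the equation. The $L^3$ criterion applies to $W^{s,p}$ only if $s\ge\frac2p-\frac23$, which corresponds to a point singularity of order $|x|^{-2/3}$. We show that this is the wrong prediction for stationary flows. A singular set which misses most streamlines carries no flux, and this lowers the threshold to at most $\frac3{2p}-\frac12$. For point singularities the true critical order is $|x|^{-1}$. Beyond it, a whole band of streamlines can pass through a single point, and we use this to produce anomalous dissipation there.

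Several ingredients have precedents. Zhao \cite{Zhao} used a concentrated solution of a linear elliptic equation to overcome the viscosity in the stationary 3D Navier--Stokes equations. Fast moving blobs, and the exchange of a stress for its time average, appear in \cite{CL,BCK}. Our stress tensor comes from the three-dimensional quasi-geostrophic formulation of SQG; compare \cite{PV}. Lemma \ref{lem:wente} is in the spirit of Wente's inequality \cite{We}. Discarding exceptional streamlines is familiar from the Morse--Sard theory of \cite{BKK} and its use in \cite{KPR}. The homogeneous states from which our point singularities start belong to the family found by Abe, G\'omez-Serrano and Jeong \cite{AGJ}, and we perturb them by the method of \cite{CHS}.

\subsection{Main Results}

\begin{definition}[\textbf{Weak solutions}]\label{def:weak}
By Lemma \ref{lem:stress}, the map $\theta\mapsto\dv(\theta u)$ has a unique continuous extension from smooth mean-zero functions to a map $\dot H^{-1/2}\to\mathcal D'$. A weak solution of \eqref{eq:SQG} is a distributional solution in $\dot H^{-1/2}$, with the nonlinearity understood in this way. A weak solution of \eqref{eq:evol} is a distributional solution in $L^\infty_t\dot H^{-1/2}$.
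\end{definition}
\noindent By continuity, this is the usual notion of \cite{Mar,BSV,CKL}. For $\theta\in L^2$ it agrees with the one given by the pointwise product $\theta u$.

\begin{theorem}[\textbf{The dissipation threshold}]\label{thm:A}
Let $\gamma>0$.
\begin{enumerate}
\item[(a)] If $\gamma<5/2$, every smooth mean-zero function is the limit in $\dot H^{-3/4}$ of weak solutions of \eqref{eq:SQG} which are bounded in $\dot H^{-1/2}$. In particular, there are infinitely many solutions.
\item[(b)] If $\gamma\ge5/2$, the only weak solution of \eqref{eq:SQG} is zero.
\item[(c)] If $\gamma\le5/2$, every smooth mean-zero function on $\R\times\T^2$ with compact support is the limit in $C(\R;\dot H^{-3/4})$ of weak solutions of \eqref{eq:evol} which belong to $C(\R;\dot H^{-1/2})$ and have compact support in time. In particular, the zero datum has infinitely many solutions.
\item[(d)] If $\gamma>5/2$, weak solutions of \eqref{eq:evol} are determined by their initial data.
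\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Hamiltonian balance below the Onsager class}]\label{thm:B}
Let $1<p<3$ and $s=\frac{3}{2p}-\frac12$. Suppose $\theta\in W^{s,p}(\T^2)$ has mean zero and $f=\dv(\theta u)$ belongs to $H^{-1}$. Then $\langle f,\psi\rangle=0$. Consequently, for $0<\gamma\le1$ every weak solution of \eqref{eq:SQG} in $W^{s,p}$ vanishes. This applies in particular to solutions in $H^{1/4}$.
\end{theorem}

\begin{theorem}[\textbf{Anomalous dissipation at a single point}]\label{thm:C}
Let $n\ge5$ be odd and $h=1+\frac1{n-1}$. There are $\theta\in\dot H^{-1/2}(\T^2)$ and $f\in C^\infty(\T^2)$ such that
\begin{enumerate}
\item[(a)] $\dv(\theta u)=f$ in the weak sense on $\T^2$, and $f$ vanishes near the origin;
\item[(b)] $\theta$ is smooth on $\T^2\setminus\{0\}$, satisfies $|\theta(x)|\le C|x|^{-h}$, and belongs to $W^{s,p}$ whenever $p\ge1$ and $0\le s<\frac2p-h$;
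\item[(c)] $\int f\psi>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $s>1$, then $W^{s,1}$ embeds in the space of Theorem \ref{thm:B} for $p$ close to $1$. The same space contains every $\theta$ with $|\theta|+|x||\nabla\theta|\lesssim|x|^{-h}$ and $h<1$, provided $p$ is close enough to $1$. Letting $n\to\infty$ in Theorem \ref{thm:C}, we see that the thresholds for the stationary Hamiltonian balance are exactly $s=1$ and $h=1$. The $L^3$ criterion gives $4/3$ and $2/3$.
\end{remark}

\begin{remark}
For $\gamma<3/2$, the existence of nonzero solutions in Theorem \ref{thm:A}(a) and (c) is due to \cite{CKL} and \cite{BSV}. We do not prove that Theorem \ref{thm:B} is sharp for a fixed $p>1$. Theorem \ref{thm:C} concerns the forced inviscid equation, and we leave open whether \eqref{eq:SQG} has nonzero solutions with a single singular point.
\end{remark}

\subsection{Outline of Paper}
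Section \ref{s2} writes the nonlinearity in terms of a stress and collects technical lemmas. Section \ref{s3} describes the iteration. Section \ref{s4} states the inductive proposition and deduces Theorem \ref{thm:A}(a) and (c), and Section \ref{s5} proves the proposition. Section \ref{s6} completes the proof of Theorem \ref{thm:A}. Sections \ref{s7} and \ref{s8} prove Theorems \ref{thm:B} and \ref{thm:C}, and can be read directly after Section \ref{s2}.

\section{Background Theory and Technical Lemmas}\label{s2}

We take $\T^2=\R^2/(2\pi\Z)^2$ with normalized measure, and $\xi^\perp=(-\xi_2,\xi_1)$. Let $\Sigma$ be the space of traceless symmetric $2\times2$ matrices with the Frobenius norm. We write $X^\circ$ for the orthogonal projection of a matrix $X$ onto $\Sigma$.

\begin{definition}[\textbf{Extension and stress}]
Let $\mathsf H=L^2((0,\infty);\R^2)$. For $a,b\in\mathsf H$ put
$$a\odot b=\int_0^\infty(a(z)\otimes b(z))^\circ\,dz .$$
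This form is symmetric and satisfies $|a\odot b|\le|a||b|$. We extend it complex bilinearly. Define
$$\cV\theta=(e^{-z\Lambda}\nabla^\perp\Lambda^{-1}\theta)_{z>0},\qquad Q(\theta,w)=\cV\theta\odot\cV w,\qquad \cD R=-\nabla^\perp\cdot\dv R .$$
\end{definition}
\noindent The operator $\cV$ is an $\mathsf H$-valued Fourier multiplier with symbol
$$\mathsf v(\xi)=i\frac{\xi^\perp}{|\xi|}e^{-z|\xi|},\qquad |\mathsf v(\xi)|^2=\frac1{2|\xi|}.$$
Also $\widehat{\cD R}(\xi)=\xi^\perp\cdot\hat R(\xi)\xi$. We write $\cH$ for $\dot H^{-1/2}$ with the equivalent Hilbert norm $\|\theta\|_\cH=\|\cV\theta\|_{L^2}$.

\begin{lemma}[\textbf{Stress form of the nonlinearity}]\label{lem:stress}
Let $\theta,w$ be smooth and mean-zero. Then
\begin{enumerate}
\item[(a)] $\dv(\theta u)=\cD Q(\theta,\theta)$;
\item[(b)] $\|Q(\theta,w)\|_{L^1}\le\|\theta\|_\cH\|w\|_\cH$;
\item[(c)] $\|Q(\theta,w)\|_{L^1}+|\langle\theta,w\rangle_\cH|\lesssim\|\theta\|_{L^2}\|w\|_{\dot H^{-3/4}}$;
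\item[(d)] $w=\cD R$ for some smooth $\Sigma$-valued $R$ which depends linearly on $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Psi=e^{-z\Lambda}\psi$ and $v=\nabla^\perp\Psi$. Since $\partial_z^2\Psi=-\Delta\Psi$,
$$\partial_z(v\cdot\nabla\partial_z\Psi)=-v\cdot\nabla\Delta\Psi=\cD(v\otimes v)^\circ .$$
Integrating in $z$ gives (a), because $\partial_z\Psi=-\theta$ at $z=0$. Part (b) is the Cauchy--Schwarz inequality. Both terms in (c) are at most
$$\int_0^\infty\|e^{-z\Lambda}\theta\|_{L^2}\|e^{-z\Lambda}w\|_{L^2}\,dz\lesssim\int_0^\infty e^{-z}z^{-3/4}\,dz\ \|\theta\|_{L^2}\|w\|_{\dot H^{-3/4}} .$$
For (d), take $\hat R(\xi)=|\xi|^{-4}(\xi^\perp\otimes\xi+\xi\otimes\xi^\perp)\hat w(\xi)$.
\end{proof}

\begin{lemma}[\textbf{Product estimates}]\label{lem:prod}
For $\mathsf H$-valued functions on $\T^2$, the form $\odot$ is bounded from $H^s\times H^t$ to $H^{s+t-1}$ if $s,t<1$ and $s+t>0$. It is bounded from $H^s\times H^s$ to $H^s$ if $s>1$.
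\end{lemma}
\begin{proof}
Since $|\widehat{a\odot b}|\le|\hat a|*|\hat b|$, this follows from the usual scalar product laws.
\end{proof}

\begin{definition}[\textbf{Bumps}]
A bump of order $N$ is a tensor field $\chi A$ of the following kind. The function $\chi$ is a translate of the Fej\'er kernel
$$\sum_{|\zeta|_\infty<N}\Big(1-\frac{|\zeta_1|}N\Big)\Big(1-\frac{|\zeta_2|}N\Big)e^{i\zeta\cdot x}.$$
The matrix is $A=\frac1{\sqrt2}(e^\perp\otimes e^\perp-e\otimes e)$, where $e$ is a unit vector with $e\cdot n\ne0$ for all $n\in\Z^2\setminus\{0\}$.
\end{definition}
\noindent These matrices are dense in the unit circle of $\Sigma$, and
\begin{equation}\label{eq:fejer}
0\le\chi\le N^2,\qquad\int\chi=1,\qquad\tfrac23N\le\|\chi\|_{L^2}\le N .
\end{equation}

\begin{lemma}[\textbf{Decomposition into bumps}]\label{lem:decomp}
Let $R:\T^2\to\Sigma$ be smooth with $\|R\|_{L^1}\le S$, and let $\ep>0$. There are finitely many bumps $\chi_kA_k$ and masses $m_k\ge0$ with
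$$\sum_km_k\le S,\qquad \Big\|R-\sum_km_k\chi_kA_k\Big\|_{L^1}\le\ep .$$
If $R$ also depends smoothly on time and has compact support in an open interval $I$, the same holds at all times with fixed bumps and $m_k\in C_c^\infty(I)$.
\end{lemma}
\begin{proof}
Approximate $R$ by its convolution with a Fej\'er kernel. Replace the convolution by a Riemann sum whose coefficients are the integrals of $R$ over small cells, and then adjust the directions slightly. In the second case, first approximate $R(t)$ by $\sum_i\phi_i(t)R(t_i)$, using a fine partition of unity in time.
\end{proof}

\section{Convex Integration Scheme}\label{s3}

We construct smooth solutions of the relaxed equation
\begin{equation}\label{eq:relax}
\partial_t\theta+\Lambda^\gamma\theta+\cD Q(\theta,\theta)=\cD R
\end{equation}
with $R$ tending to zero in $L^1$. Suppose $(\theta,R)$ solves \eqref{eq:relax}, and that for some part $R_*$ of the stress we have
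\begin{equation}\label{eq:w}
\partial_tw+\Lambda^\gamma w+\cD Q(w,w)=\cD(R'-R_*).
\end{equation}
Then $\theta+w$ solves \eqref{eq:relax} with stress
\begin{equation}\label{eq:newR}
R-R_*+R'+2Q(\theta,w).
\end{equation}
By Lemma \ref{lem:stress}(c), the last term is negligible if $w$ is small in $\dot H^{-3/4}$.

The rest of this section is motivation. We rearrange $R_*$ into a lattice of blobs $\rho A$ with the same $L^1$ norm, and let $w$ solve the \emph{linear} equation with source $\cD(\rho A-R_*)$. Then $R'=\rho A+Q(w,w)$. For a suitable shape of blob, $\int A:Q(w,w)$ is negative, so the $L^1$ norm of the stress drops by about $\|w\|_\cH^2$.

A blob of mass $m$ and radius $1/\lambda$ produces $\|w\|_\cH\approx m\lambda^{5/2-\gamma}$. For $\gamma<5/2$ we can therefore remove a fixed fraction of the stress at each step. For $\gamma=5/2$ the blobs must move quickly, to suppress a logarithmically divergent tail, and a stress of size $S$ decreases only by $cS^2$. The increments then have size about $1/q$ at step $q$. They are not summable, but they are square summable and almost orthogonal.

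\section{Inductive Proposition and Proof of Theorem \ref{thm:A}(a) and (c)}\label{s4}

Let $c_0\in(0,1)$ be the constant of Lemma \ref{lem:bump} below, and fix $S_0>0$. We work in one of two settings.
\begin{enumerate}
\item[(S)] Here $\gamma<5/2$, all fields are independent of time, and $S_{q+1}=S_q-\frac12c_0^2S_q$.
\item[(E)] Here $\gamma\le5/2$, and all fields have compact support in a fixed bounded open time interval $I$. We fix $\alpha$ such that $1/\alpha\ge4$ is an integer and $S_0\alpha^2\le c_0$. We put $S_{q+1}=S_q-\frac14c_0\alpha^2S_q^2$.
\end{enumerate}
In both settings $S_q$ is positive and decreases to zero.

\begin{proposition}[\textbf{Inductive proposition}]\label{prop:ind}
Let $(\theta_q,R_q)$ be a smooth solution of \eqref{eq:relax} with $\|R_q(t)\|_{L^1}\le S_q$ for all $t$, and let $\ep>0$. There is a smooth solution $(\theta_q+w_{q+1},R_{q+1})$ in the same setting such that, for all $t$,
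\begin{enumerate}
\item\label{i1} $\|R_{q+1}(t)\|_{L^1}\le S_{q+1}$;
\item\label{i2} $\|w_{q+1}(t)\|_\cH^2\le C(S_q-S_{q+1})$, where $C$ depends only on $\gamma$;
\item\label{i3} $\|w_{q+1}(t)\|_{\dot H^{-3/4}}\le\ep$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:A}(a) and (c) using Proposition \ref{prop:ind}]
Let $\theta_0$ be the given smooth function. Lemma \ref{lem:stress}(d) provides $R_0$ such that $(\theta_0,R_0)$ solves \eqref{eq:relax}. Choose $S_0>\sup_t\|R_0\|_{L^1}$ and fix $\ep>0$.

Apply the proposition repeatedly. At step $q$, use a tolerance which is at most $2^{-q}\ep$ and so small that
$$|\langle w_{q+1}(t),w_j(t)\rangle_\cH|\le4^{-q}\qquad(1\le j\le q).$$
This is possible by Lemma \ref{lem:stress}(c). By item \ref{i2}, for $j<k$,
$$\sup_t\|\theta_k-\theta_j\|_\cH^2\le CS_j+2\sum_{q\ge j}q4^{-q}.$$
So $\theta_q$ converges in $\cH$, uniformly in time, and the limit $\theta$ is bounded independently of $\ep$. By item \ref{i1} and Lemma \ref{lem:stress}(b), $\theta$ is a weak solution. By item \ref{i3}, $\|\theta-\theta_0\|_{\dot H^{-3/4}}\le2\ep$ at all times.
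\end{proof}

\section{Proof of Proposition \ref{prop:ind}}\label{s5}

\subsection{Construction of the increment for one bump}

\begin{lemma}[\textbf{Reduction of a bump}]\label{lem:bump}
Let $0<\gamma\le5/2$. There are $c_0\in(0,1)$ and $C_0$, depending only on $\gamma$, with the following property. Let $\chi A$ be a bump, and let $m,\alpha>0$ satisfy $m\alpha^2\le c_0$. If $\gamma=5/2$, assume that $1/\alpha\ge4$ is an integer. Let $g:\R\to[0,1]$ be smooth with bounded derivative.

For every $\ep>0$ there are smooth $w$ and $R'$, supported in time in $\operatorname{supp}g$, which solve \eqref{eq:w} with $R_*=mg\chi A$ and satisfy, at all times,
$$\|w\|_\cH\le C_0m\alpha g,\qquad\|w\|_{\dot H^{-3/4}}\le\ep,\qquad\|R'\|_{L^1}\le mg-c_0(m\alpha g)^2+\ep .$$
If $\gamma<5/2$ and $g\equiv1$, then $w$ and $R'$ are independent of time.
\end{lemma}

\begin{proof}
\emph{Step 1: the profile.}
Use positively oriented orthonormal coordinates whose second axis is $e$. Then $A=\operatorname{diag}(1,-1)/\sqrt2$. In these coordinates let
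$$\varphi(x)=\frac1{4\pi}\Big(1+x_1^2+\frac{x_2^2}4\Big)^{-3/2},\qquad\hat\varphi(\eta)=\exp\Big(-\sqrt{\eta_1^2+4\eta_2^2}\Big).$$
This is a stretched Poisson kernel. Put $\iota=1$ if $\gamma=5/2$ and $\iota=0$ otherwise. Define
$$b(\eta,\eta')=\frac{(\eta'^\perp\cdot A\eta')\,\hat\varphi(\eta)}{|\eta'|^\gamma-i\iota\,e\cdot\eta}\,\mathsf v(\eta'),\qquad b(\eta)=b(\eta,\eta).$$
Then $b(-\eta)=\overline{b(\eta)}$, and
$$|b(\eta)|^2=\frac{\eta_1^2\eta_2^2\,\hat\varphi(\eta)^2}{|\eta|(|\eta|^{2\gamma}+\iota\eta_2^2)}\le\beta(\eta):=
\begin{cases}|\eta|^{3-2\gamma}e^{-2|\eta|},&\iota=0,\\ |\eta|e^{-2|\eta|},&\iota=1.\end{cases}$$
The function $\beta$ is integrable on $\R^2$. Put
$$E=\int_{\R^2}|b|^2,\qquad J=-\int_{\R^2}A:(b\odot\bar b)=\int_{\R^2}\frac{\eta_1^2-\eta_2^2}{\sqrt2|\eta|^2}|b|^2 .$$
When $|\eta_1|>|\eta_2|>0$ we have $|b(\eta_1,\eta_2)|>|b(\eta_2,\eta_1)|$. Hence $J>0$. Fix $\delta>0$ with $\delta(\delta+2\sqrt{2E})\le J/8$.

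Let $\omega\in C_c^\infty(\R^2\setminus\{0\};[0,1])$ be radial and equal to $1$ on the annulus $d\le|\eta|\le1/d$. Put $B=\omega b$. We take $d$ small, depending only on $\gamma$, in a way specified in Step 3. For such $d$, convergence of Riemann sums gives $\kappa_0\in(0,1]$, independent of $e$, such that
\begin{equation}\label{eq:riem}
\kappa^2\sum_{n\in\Z^2}|B(\kappa n)|^2\le2E,\qquad\kappa^2\sum_{n\in\Z^2}A:(B\odot\bar B)(\kappa n)\le-\frac J2\qquad(0<\kappa\le\kappa_0).
\end{equation}

\emph{Step 2: definition of $w$.}
Let $N$ be the order of the bump. We choose an integer $M$, a frequency $\lambda$ and a number $\tau$ such that, with $\kappa=M/\lambda$,
\begin{equation}\label{eq:param}
\tau\lambda^{3/2-\gamma}=\kappa\alpha/N .
\end{equation}
They vary along a sequence with $\lambda\to\infty$, as follows.
\begin{itemize}
\item If $\gamma=5/2$, take $\tau=1$ and keep $M=N/\alpha$ fixed. Then $\kappa\to0$.
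\item If $3/2<\gamma<5/2$, take $\tau=1$, let $M\to\infty$, and determine $\lambda$ from \eqref{eq:param}. Then $\kappa\to0$.
\item If $\gamma\le3/2$, let $M\to\infty$ with $\kappa$ fixed, and determine $\tau$ from \eqref{eq:param}. We take $\kappa=\kappa_0$ if $\gamma<3/2$, and $\kappa=\min(\kappa_0,N/\alpha)$ if $\gamma=3/2$.
\end{itemize}
Eventually $M\ge4N$, $\kappa\le\kappa_0$ and $\tau\le1$, and either $\tau=1$ or $\kappa=\kappa_0$. All limits below are taken along this sequence and are uniform in time.

Set $V=\iota\lambda^{\gamma-1}e$ and
$$H=\sum_{n\in\Z^2}\hat\varphi(\kappa n)e^{iMn\cdot(x-Vt)},\qquad\rho=mg\chi\,(1-\tau+\tau H).$$
By Poisson summation, $H$ is a periodization of a dilate of $\varphi$. Thus $0<H\lesssim\kappa^{-2}$ and $\rho\ge0$. Since $M\ge4N$, the frequencies $Mn+\zeta$ with $|\zeta|_\infty<N$ are distinct, and $|\zeta|\le M/2$. In particular $\int\rho=mg$. Define
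$$Z=\tau\sum_{n\ne0}\sum_\zeta\frac{\hat\chi(\zeta)\hat\varphi(\kappa n)}{|Mn+\zeta|^\gamma-iMn\cdot V}\,e^{i(Mn+\zeta)\cdot x-iMn\cdot Vt},$$
$$w=mg\,\cD(ZA),\qquad R'=\rho A+Q(w,w)+mg'ZA .$$
These fields are real and smooth. Since $(\partial_t+\Lambda^\gamma)Z=\tau\chi(H-1)$, they solve \eqref{eq:w}. Moreover,
\begin{equation}\label{eq:Z}
\|Z\|_{L^2}^2\lesssim N^2\sum_{n\ne0}\frac{\hat\varphi(\kappa n)^2}{|Mn|^{2\gamma}+|Mn\cdot V|^2}\longrightarrow0
\end{equation}
by dominated convergence. Indeed, either $M\to\infty$, or $|n\cdot V|\to\infty$ for each $n\neq0$. The sum is dominated because $\gamma>1$ or $\kappa$ is fixed.

\emph{Step 3: the leading part of $\cV w$.}
The map $(\mathcal Ua)(z)=\lambda^{1/2}a(\lambda z)$ is unitary on $\mathsf H$ and preserves $\odot$. It satisfies $\mathsf v(\xi)=\lambda^{-1/2}\mathcal U\mathsf v(\xi/\lambda)$. By \eqref{eq:param}, for $n\ne0$,
$$\widehat{\cV w}(Mn+\zeta)=mg\,\frac{\kappa\alpha}N\,\hat\chi(\zeta)e^{-iMn\cdot Vt}\,\mathcal U\,b(\kappa n,\kappa n+\zeta/\lambda).$$
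We compare $\cV w$ with the real field
$$U=mg\,\frac{\kappa\alpha}N\,\chi\;\mathcal U\sum_nB(\kappa n)e^{iMn\cdot(x-Vt)} .$$
Write $\eta=\kappa n$ and $\eta'=\eta+\zeta/\lambda$. Then $|\eta'-\eta|\le\kappa/2$, so $|\eta'|\simeq|\eta|$ and $|e\cdot\eta'|^2\le2|e\cdot\eta|^2+\kappa^2$. Since $|\eta'^\perp\cdot A\eta'|\le\sqrt2|\eta'||e\cdot\eta'|$, we obtain
$$\kappa^2|b(\eta,\eta')|^2\lesssim\kappa^2\beta(\kappa n)+\frac{\iota\,|n|}{|n|^5+\kappa^{-3}|e\cdot n|^2},$$
with a constant depending only on $\gamma$.

The last term has sum tending to zero, by dominated convergence. The sum of $\kappa^2\beta(\kappa n)$ over the nonzero $\kappa n$ outside the annulus tends to zero with $d$, uniformly for $\kappa\le1$. On the annulus, $b(\eta,\eta')-B(\eta)\to0$ uniformly. We can therefore fix $d$, depending only on $\gamma$, so that eventually
$$\max_\zeta\ \kappa^2\sum_{n\ne0}|b(\kappa n,\kappa n+\zeta/\lambda)-B(\kappa n)|^2\le\delta^2 .$$
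Let $a=m\alpha g\|\chi\|_{L^2}/N$, which lies between $\frac23m\alpha g$ and $m\alpha g$. Parseval's identity and \eqref{eq:riem} give
\begin{equation}\label{eq:U}
\|\cV w-U\|_{L^2}\le\delta a,\qquad\|U\|_{L^2}^2\le2Ea^2,\qquad\int A:(U\odot U)\le-\frac J2a^2 .
\end{equation}
This proves the bound on $\|w\|_\cH$. By \eqref{eq:Z}, each Fourier coefficient of $w$ tends to zero. Hence $\|w\|_{\dot H^{-3/4}}\to0$.

\emph{Step 4: the new stress.}
The inverse Fourier transform of $B$ is a Schwartz function, so it is bounded by a multiple of $\varphi$. Periodizing this bound gives $|U|\lesssim mg\,\kappa\alpha N^{-1}\chi H$. We also have $H\lesssim1-\tau+\tau H$, because either $\tau=1$ or $H\lesssim\kappa_0^{-2}$. Using $\chi\le N^2$ and $H\lesssim\kappa^{-2}$, we conclude that
\begin{equation}\label{eq:point}
|U|^2\le C_1m\alpha^2\rho ,
\end{equation}
where $C_1$ depends only on $\gamma$.

For $X\in\Sigma$ and $\rho>0$, concavity of the square root gives
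$$|\rho A+X|\le\rho+A:X+\frac{|X|^2}{2\rho}.$$
Apply this with $X=U\odot U$, which vanishes where $\rho=0$. By \eqref{eq:U} and \eqref{eq:point},
$$\|\rho A+Q(w,w)\|_{L^1}\le mg-\frac J2a^2+C_1m\alpha^2Ea^2+\delta(\delta+2\sqrt{2E})a^2 .$$
Choose $c_0<1$ with $C_1Ec_0\le J/8$ and $c_0\le J/9$. The right side is then at most
$$mg-\frac J4a^2\le mg-c_0(m\alpha g)^2 .$$
The remaining term $mg'ZA$ in $R'$ tends to zero by \eqref{eq:Z}.
\end{proof}

\subsection{Proof of Items \ref{i1}--\ref{i3} in setting (S)}
Write $S=S_q$. By Lemma \ref{lem:decomp}, up to an arbitrarily small error in $L^1$ we have $R_q=\sum_km_k\chi_kA_k$, with $m_k>0$ and $\sum_k m_k\le S$.

Apply Lemma \ref{lem:bump} to the bumps one after another, with $g\equiv1$ and $\alpha_k^2=c_0/m_k$. Choose each tolerance after the earlier increments have been fixed. By Lemma \ref{lem:stress}(c), the cross terms in \eqref{eq:newR} and the inner products between increments are then as small as we wish. Let $w_{q+1}$ be the sum of the increments. Up to arbitrarily small errors,
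$$\|R_{q+1}\|_{L^1}\le(1-c_0^2)S,\qquad\|w_{q+1}\|_\cH^2\le C_0^2c_0S,\qquad\|w_{q+1}\|_{\dot H^{-3/4}}=0 .$$
This gives all three items.

\subsection{Proof of Items \ref{i1}--\ref{i3} in setting (E)}
Again write $S=S_q$, and take the decomposition $\sum_km_k(t)\chi_kA_k$ of Lemma \ref{lem:decomp}. We first arrange that at most two bumps are active at any time.

Divide $\R$ into intervals $\Delta$ of small length $\ell$. In each $\Delta$ place consecutive intervals $\Delta_k$ of lengths $S^{-1}\int_\Delta m_k$. They fit because $\sum_k m_k\le S$. Let $g_k$ be the indicator function of the union of the intervals $\Delta_k$, mollified at a scale smaller than half the length of every nonempty one. For small $\ell$ we have $g_k\in C_c^\infty(I)$ and $\bar g:=\sum_kg_k\le1$. At most two of the $g_k$ are nonzero at each time. The functions
$$P_k(t)=\int_{-\infty}^t(Sg_k-m_k)$$
have compact support in $I$ and are $O(S\ell)$.

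Put $Z_0=\sum_kP_k\chi_kA_k$ and $w^0=\cD Z_0$. Then $\theta_q+w^0$ solves \eqref{eq:relax} with stress
$$R_q+\sum_k(Sg_k-m_k)\chi_kA_k+\Lambda^\gamma Z_0+Q(2\theta_q+w^0,w^0).$$
Both $Z_0$ and $w^0$ are $O(\ell)$ in every spatial $C^j$ norm. So this stress equals $\sum_kSg_k\chi_kA_k$, up to an arbitrarily small error in $L^\infty_tL^1_x$.

Now apply Lemma \ref{lem:bump} to each term in turn, with $m=S$, $g=g_k$ and the fixed $\alpha$. Choose the tolerances as before. We have $\sum_k g_k^2\ge\bar g^2/2$ and $c_0\alpha^2S\le1$. Hence, up to arbitrarily small errors,
$$\|R_{q+1}\|_{L^1}\le S\bar g-\tfrac12c_0\alpha^2S^2\bar g^2\le S-\tfrac12c_0\alpha^2S^2,\qquad\|w_{q+1}\|_\cH\le C_0\alpha S ,$$
and $w_{q+1}$ is arbitrarily small in $\dot H^{-3/4}$. This completes the proof of Proposition \ref{prop:ind}.\qed

\section{Proof of Theorem \ref{thm:A}(b) and (d)}\label{s6}

\subsection{A cancellation at the critical exponent}
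Let $\cK=\cV\Lambda^{-5/2}\cD$. Its symbol is
$$K(\xi)B=|\xi|^{-5/2}(\xi^\perp\cdot B\xi)\,\mathsf v(\xi),\qquad K(0)=0 .$$
It satisfies $|K|\lesssim|\xi|^{-1}$ and $|\nabla K|\lesssim|\xi|^{-2}$. With $\hat\xi=\xi/|\xi|$,
\begin{equation}\label{eq:null}
K(\xi)B'\odot K(-\xi)B=\frac{(\hat\xi^\perp\cdot B'\hat\xi)(\hat\xi^\perp\cdot B\hat\xi)}{2|\xi|^2}\,(\hat\xi^\perp\otimes\hat\xi^\perp)^\circ .
\end{equation}
Under $\xi\mapsto\xi^\perp$, each of the three angular factors changes sign. So \eqref{eq:null} changes sign too.

\begin{lemma}[\textbf{Wente-type estimate}]\label{lem:wente}
For $\Sigma$-valued trigonometric polynomials $F,G,P$,
$$\Big|\int P:(\cK F\odot\cK G)\Big|\lesssim\|G\|_{L^1}\big(\|F\|_{L^1}\|P\|_{L^\infty}+\|\cK F\|_{L^2}\|\nabla P\|_{L^2}\big).$$
\end{lemma}
\begin{proof}
Write $G$ as a superposition of Dirac masses and translate. It then suffices to bound
$$\sum_{\xi\ne0}\sum_\zeta\hat P(\zeta):\big(K(\xi)\hat F(\xi)\odot K(-\xi-\zeta)B\big),\qquad|B|=1 .$$
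Let $\phi_j=\phi(2^{-j}\cdot)$, $j\ge0$, be a radial dyadic partition of unity on $|\xi|\ge1$, with $\phi$ supported in $1/2\le|\xi|\le2$. Let $\pi_j=\pi(2^{-j}\cdot)$, where $\pi\in C_c^\infty(\R^2)$ equals $1$ on the unit ball. Split
$$K(-\xi-\zeta)=\sum_j\phi_j(\xi)\pi_j(\zeta)K(-\xi)+\mathcal E(\xi,\zeta).$$
Considering $|\zeta|\le|\xi|/2$ and $|\zeta|>|\xi|/2$ separately, we find
$$|\mathcal E(\xi,\zeta)|\lesssim|\zeta|\,k(\xi,\zeta),\qquad k(\xi,\zeta)=\frac1{(|\xi|+|\zeta|)(1+|\xi+\zeta|)} .$$
The kernel $k$ is symmetric, and $\sum_{\xi\ne0}k(\xi,\zeta)|\xi|^{-1}\lesssim|\zeta|^{-1}$. By Schur's test, $\mathcal E$ contributes $O(\|\cK F\|_{L^2}\|\nabla P\|_{L^2})$.

The other part equals
$$\sum_j(\pi_j(D)P)(0):\int\Gamma_j(y)F(y)\,dy,\qquad\Gamma_j(y)B'=\sum_\xi\phi_j(\xi)e^{-i\xi\cdot y}\,K(\xi)B'\odot K(-\xi)B .$$
The symbol \eqref{eq:null} is homogeneous of degree $-2$. Hence $|\nabla\Gamma_j|\lesssim2^j$, and Poisson summation gives $|\Gamma_j(y)|\lesssim(2^j|y|)^{-1}$. The sign change in \eqref{eq:null} gives $\Gamma_j(0)=0$. Therefore
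$$\sum_j|\Gamma_j(y)|\lesssim\sum_j\min\big(2^j|y|,(2^j|y|)^{-1}\big)\lesssim1 .$$
So this part is $O(\|F\|_{L^1}\|P\|_{L^\infty})$.
\end{proof}

Let $Y=L^\infty\cap H^1(\T^2;\Sigma)$. Suppose $F\in L^1$ and $v=\cK F\in L^2$. For $P\in Y$, define $T_vP$ by requiring that
\begin{equation}\label{eq:T}
\int T_vP:G=\int P:(v\odot\cK G)
\end{equation}
for all trigonometric polynomials $G$. Since $\cK$ maps $H^{-1}$ to $L^2$, we have $\|T_vP\|_{H^1}\lesssim\|v\|_{L^2}\|P\|_{L^\infty}$. Applying Lemma \ref{lem:wente} to the Fej\'er means of $F$ and $P$ bounds $T_vP$ in $L^\infty$. Together,
\begin{equation}\label{eq:TY}
\|T_vP\|_Y\lesssim(\|F\|_{L^1}+\|v\|_{L^2})\|P\|_Y .
\end{equation}
Taking Fej\'er means of $G$ then extends \eqref{eq:T} to every $G\in L^1$ with $\cK G\in L^2$.

\subsection{Proof of part (b)}
Let $\theta$ solve \eqref{eq:SQG}, and put $v=\cV\theta\in L^2$ and $F=-v\odot v\in L^1$. Then
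\begin{equation}\label{eq:fix}
v=\Lambda^{5/2-\gamma}\cK F .
\end{equation}
We claim that $v\in H^s$ for some $s>0$. For $\gamma>5/2$ this is immediate, since $L^1\subset H^{-1-\ep}$ for all $\ep>0$.

Let $\gamma=5/2$. Let $F^\flat$ and $v^\flat=\cK F^\flat$ be Fej\'er means of $F$ and $v$ of high order. Then $F^\sharp=F-F^\flat$ is small in $L^1$, and $v^\sharp=v-v^\flat=\cK F^\sharp$ is small in $L^2$. We have
$$v+\cK(v^\sharp\odot v)=-\cK(v^\flat\odot v)\in H^1 .$$
By Lemma \ref{lem:prod}, the operator $v'\mapsto\cK(v^\sharp\odot v')$ has small norm on $H^{1/2}$. So there is $v'\in H^{1/2}$ with
$$v'+\cK(v^\sharp\odot v')=-\cK(v^\flat\odot v).$$
Put $G=-v^\sharp\odot(v-v')\in L^1$. Then $v-v'=\cK G$, and hence $G=-v^\sharp\odot\cK G$. By \eqref{eq:T},
$$\int P:G=-\int T_{v^\sharp}P:G\qquad(P\in Y).$$
By \eqref{eq:TY}, we may assume that $T_{v^\sharp}$ has norm at most $1/2$ on $Y$. Iterating the identity gives $G=0$. Thus $v=v'\in H^{1/2}$, which proves the claim.

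By \eqref{eq:fix} and Lemma \ref{lem:prod}, $v\in H^s$ implies $v\in H^{2s}$ if $0<s<1$, and $v\in H^{s+1}$ if $s>1$. Hence $\theta$ is smooth. Testing \eqref{eq:SQG} with $\psi$ gives $\theta=0$.\qed

\subsection{Proof of part (d)}
For $F\in L^1$,
$$\|e^{-t\Lambda^\gamma}\cD F\|_\cH^2\lesssim\|F\|_{L^1}^2\sum_\xi|\xi|^3e^{-2t|\xi|^\gamma}\lesssim t^{-5/\gamma}\|F\|_{L^1}^2 .$$
Each Fourier coefficient of a weak solution satisfies Duhamel's formula. If $\theta$ and $\theta'$ have the same datum, Lemma \ref{lem:stress}(b) therefore gives
$$\|\theta-\theta'\|_{L^\infty(0,T;\cH)}\lesssim T^{1-\frac5{2\gamma}}\|\theta+\theta'\|_{L^\infty(0,T;\cH)}\|\theta-\theta'\|_{L^\infty(0,T;\cH)} .$$
The exponent of $T$ is positive, so the solutions agree for a short time. Repeating the argument proves (d).\qed

\section{Proof of Theorem \ref{thm:B}}\label{s7}

The idea is that increments smaller than $r^{-1/2}$ at scale $r$ carry no flux, while larger increments are too rare to meet most streamlines. Implicit constants in this section may depend on $\theta$.

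\subsection{Local oscillations}
Note that $sp=(3-p)/2$. The pair $U=(\theta,u)$ belongs to $W^{s,p}$, since the Riesz transforms are bounded there. The Sobolev exponent of this space is $p^*=4p/(1+p)>2$. In particular $\theta\in L^2$, and $\psi\in W^{1,p^*}$ is continuous.

For a ball $B=B(x,r)$ with $r\le1$, let $U_B$ be the mean of $U$ on $B$, and put
$$\omega(x,r)=\Big(\frac1{|B|}\int_B|U-U_B|^{p^*}\Big)^{1/p^*}.$$
The fractional Poincar\'e--Sobolev inequality, with the Gagliardo seminorm, reads
\begin{equation}\label{eq:PS}
\omega(x,r)^p\lesssim r^{-(1+p)/2}[U]^p_{W^{s,p}(B(x,r))} .
\end{equation}
Integrating in $x$ involves only pairs of points at distance at most $2r$. Hence
\begin{equation}\label{eq:small}
\int\omega(x,r)^p\,dx=o(r^{sp})\qquad(r\to0).
\end{equation}
From now on all radii $r,r',\ell$ are negative powers of $2$, or $1$. Comparing means on successive balls gives
\begin{equation}\label{eq:tele}
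|U_{B(x,r)}|\lesssim1+\sum_{r\le r'\le1/2}\omega(x,r').
\end{equation}
Since $p^*>2$, Morrey's inequality shows that on $B(x,r)$ the function $\psi$ differs by $O(r\,\omega(x,r))$ from an affine function with slope $|u_{B(x,r)}|$.

\subsection{Removal of the bad streamlines}
Fix a large $K$ and a small $\ell$. A subscript $\ell$ denotes convolution with a nonnegative radial mollifier supported in $B(0,\ell)$. Call $x$ \emph{bad} if $\omega(x,r)>Kr^{-1/2}$ for some $r\in[\ell,1]$, and let $r_x$ be the largest such radius. Call $x$ \emph{good} otherwise.

By \eqref{eq:PS}, for large $K$ we have $r_x\le1/16$, and
$$K^pr_x^{1/2}\lesssim[U]^p_{W^{s,p}(B(x,r_x))}.$$
By the maximality of $r_x$, \eqref{eq:tele} and Morrey's inequality, the oscillation of $\psi$ on $B(x,8r_x)$ is $O(Kr_x^{1/2})$.

Vitali's lemma gives finitely many disjoint balls $B(x_i,r_{x_i})$ whose fivefold enlargements cover the bad set. Disjointness gives $\sum_ir_{x_i}^{1/2}\lesssim K^{-p}$. Since $\ell\le r_{x_i}$, the image under $\psi_\ell$ of each enlarged ball lies in an interval of length $O(Kr_{x_i}^{1/2})$. So $\psi_\ell$ maps the bad set into a finite union of intervals of total length $O(K^{1-p})$.

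Choose $G\in C^\infty(\R)$ with $G'=0$ on these intervals, $0\le G'\le1$ and $|G(t)-t|\lesssim K^{1-p}$. Our test function is $\phi=G(\psi_\ell)$. It satisfies
\begin{equation}\label{eq:phi}
u_\ell\cdot\nabla\phi=0,\qquad|\nabla\phi|\le|u_\ell|,\qquad\nabla\phi=0\text{ at bad points}.
\end{equation}

\subsection{The flux through the remaining streamlines}
Using the first identity in \eqref{eq:phi} and integrating by parts,
$$-\langle f,\phi\rangle=\int(\theta-\theta_\ell)(u-u_\ell)\cdot\nabla\phi-\int(\psi-\psi_\ell)\nabla^\perp\theta_\ell\cdot\nabla\phi .$$
On $B(x,\ell)$ we have $|\nabla\theta_\ell|\lesssim\omega(x,2\ell)/\ell$. We also have $|\psi-\psi_\ell|\lesssim\ell\,\omega(x,2\ell)$ there, because the mollifier preserves affine functions. The mean of $|\theta-\theta_\ell||u-u_\ell|$ on this ball is $O(\omega(x,2\ell)^2)$. Averaging over $x$, and using \eqref{eq:tele} and \eqref{eq:phi}, we obtain
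\begin{equation}\label{eq:flux}
|\langle f,\phi\rangle|\lesssim\int_\Omega\omega(x,2\ell)^2\Big(1+\sum_{2\ell\le r\le1/2}\omega(x,r)\Big)dx .
\end{equation}
Here $\Omega$ is the set of $x$ for which $B(x,\ell)$ contains a good point $y$. For $x\in\Omega$ and $2\ell\le r\le1/2$,
$$\omega(x,r)\lesssim\omega(y,2r)\lesssim Kr^{-1/2}.$$

If $p\le2$, the integrand in \eqref{eq:flux} is $O\big((K\ell^{-1/2})^{3-p}\omega(x,2\ell)^p\big)$. By \eqref{eq:small}, the integral tends to zero with $\ell$.

If $p>2$, we use $\omega(x,r)\lesssim(Kr^{-1/2})^{3-p}\omega(x,r)^{p-2}$. H\"older's inequality and \eqref{eq:small} bound \eqref{eq:flux} by
$$o(\ell^{2s})\Big(1+K^{3-p}\sum_{2\ell\le r\le1/2}r^{-sp}r^{s(p-2)}\Big)\lesssim K^{3-p}\,o(1).$$

In both cases $\langle f,\phi\rangle\to0$ as $\ell\to0$ with $K$ fixed. Now let $K\to\infty$, with $\ell=\ell(K)\to0$ fast enough. Then $\phi\to\psi$ uniformly, and $\phi$ is bounded in $H^1$ by \eqref{eq:phi}. So $\phi\rightharpoonup\psi$ in $H^1$, and $\langle f,\psi\rangle=0$.

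If $\theta$ solves \eqref{eq:SQG} with $\gamma\le1$, then $f=-\Lambda^\gamma\theta\in H^{-1}$. We get $\|\theta\|_{\dot H^{(\gamma-1)/2}}=0$.\qed

\section{Proof of Theorem \ref{thm:C}}\label{s8}

We start from a homogeneous state with $\theta=\psi^n$. Its stream function is unbounded, and its streamlines run into the origin. We then give a band of streamlines different values of $\theta$ on their way in and on their way out.

Write $x=(r\cos\phi,r\sin\phi)$ and $a=h-1=1/(n-1)\le1/4$. Call a function \emph{odd} if it is odd in both $x_1$ and $x_2$. Its angular modes are then $\sin k\phi$ with $k=2,4,\dots$. Integrals in this section use Lebesgue measure.

\subsection{The homogeneous state and its linearization}
Let $\cP$ be convolution on $\R^2$ with $1/(2\pi|x|)$, which is $\Lambda^{-1}$. The formula for the Fourier transform of a homogeneous function \cite[Ch.~IV, \S4]{SW} gives, for $0<\operatorname{Re}z<1$,
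$$\cP(r^{-1-z}\sin k\phi)=\frac{r^{-z}\sin k\phi}{\mu_k(z)},\qquad\mu_k(z)=2\,\frac{\Gamma(\frac{k+1+z}2)\Gamma(\frac{k+2-z}2)}{\Gamma(\frac{k+z}2)\Gamma(\frac{k+1-z}2)} .$$
For $k\ge2$, the function $\mu_k$ is analytic in this strip and positive for real $z$. By Stirling's formula, $|\mu_k(z)|\simeq k+|\operatorname{Im}z|$. Let $\mu(z)$ denote the corresponding multiplier on odd functions on the circle.

Minimize $\langle\mu(a)\Psi,\Psi\rangle$ over odd $\Psi\in H^{1/2}(S^1)$ with $\int\Psi^{n+1}=1$. The embedding $H^{1/2}(S^1)\subset L^q$ is compact for all finite $q$, so a minimizer exists. After multiplication by a constant it solves $\mu(a)\Psi=\Psi^n$. This equation puts $\Psi$ in $H^1$, and then in $C^\infty$. Since $na=1+a$, the functions
$$\psi_0=r^{-a}\Psi,\qquad\theta_0=\psi_0^n$$
satisfy $\cP\theta_0=\psi_0$.

Let $H^j_b$ be the space of odd functions $\vartheta$ such that $r^b\vartheta$ belongs to $H^j$ on the cylinder with coordinates $(\log r,\phi)$. By Plancherel's theorem in $\log r$, the operator $\cP$ maps $H^j_{1+\sigma}$ boundedly to $H^{j+1}_\sigma$ for $0<\sigma<1$. Put
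$$W=n\psi_0^{n-1}=nr^{-1}\Psi^{n-1}.$$

\begin{lemma}[\textbf{Inversion of the linearized operator}]\label{lem:inv}
There is $\sigma\in(0,a)$ such that $T=1-W\cP$ is invertible on $H^1_{1+\sigma}$.
\end{lemma}
\begin{proof}
After a Fourier transform in $\log r$, the operator $T$ on $H^0_{1+\sigma}$ becomes the family
$$T(z)=1-n\Psi^{n-1}\mu(z)^{-1},\qquad\operatorname{Re}z=\sigma,$$
acting on odd functions in $L^2(S^1)$. The second term is compact, is analytic in $z$, and has norm $O((1+|\operatorname{Im}z|)^{-1})$. By the analytic Fredholm theorem, $T(z)$ is invertible outside a discrete set.

Choose $\sigma\in(0,a)$ so that the line $\operatorname{Re}z=\sigma$ misses this set. The inverses are uniformly bounded on that line, so $T$ is invertible on $H^0_{1+\sigma}$. The identity $T^{-1}=1+W\cP T^{-1}$ gives invertibility on $H^1_{1+\sigma}$.
\end{proof}

\subsection{Construction of the solution}
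After replacing $\Psi$ by $-\Psi$ if necessary, there is a closed interval in $(0,\pi/2)$ on which $\Psi>0$. Let $\Xi(\phi)$ be smooth and even in both $x_1$ and $x_2$. On $[0,\pi/2]$ we require it to pass from $1$ to $0$ within that interval, and to be locally constant elsewhere. Let $G\in C_c^\infty(\R)$ satisfy $G(-t)=-G(t)$, normalized so that
$$\mathcal G(t)=\int_0^tt'G(t')\,dt'$$
equals $\pm1$ for large $\pm t$.

We work on the torus of side $2\pi L$, with $L\ge4$ large. A final dilation returns us to $\T^2$. Let $\varrho\in C_c^\infty(B(0,2))$ be radial and equal to $1$ on $B(0,1)$. We look for
$$\theta=\varrho(x/L)(\theta_0+\vartheta),\qquad\vartheta\in H^1_{1+\sigma},$$
extended periodically.

The kernel of $\Lambda^{-1}$ on $\T^2$ equals $1/(2\pi|x|)$ plus a function which is smooth for $|x|<2\pi$ \cite[Ch.~VII, \S2]{SW}. Hence on $B(0,2)$ the stream function of $\theta$ is
$$\psi=\psi_0+\varphi,\qquad\varphi=\cP\vartheta+S_L(\theta_0+\vartheta).$$
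Here $S_L$ preserves oddness. Its kernel and the $x$-derivatives of its kernel are $O((L+|y|)^{-1})$. The square of the $H^0_{1+\sigma}$ norm is $\int|y|^{2\sigma}|\vartheta|^2dy$, and $\sigma<a$. Therefore
\begin{equation}\label{eq:SL}
\|S_L\vartheta\|_{C^2(B(0,2))}\lesssim L^{-\sigma}\|\vartheta\|_{H^1_{1+\sigma}},\qquad\|S_L\theta_0\|_{C^2(B(0,2))}\lesssim L^{-\sigma}.
\end{equation}

For a small $\delta>0$ we solve
\begin{equation}\label{eq:FP}
T\vartheta=\mathcal N(\vartheta):=\varrho\Big[WS_L(\theta_0+\vartheta)+\sum_{j=2}^n\binom nj\psi_0^{n-j}\varphi^j+\delta\,\Xi\,G(\psi_0+\varphi)\Big].
\end{equation}
Suppose $\|\vartheta\|_{H^1_{1+\sigma}}\le\ep\le1$. On the half cylinder $r<2$, the function $r^\sigma\varphi$ has $H^2$ norm $O(\ep+L^{-\sigma})$. On this half cylinder, $H^2$ is an algebra contained in $L^\infty$. We have
$$r^{1+\sigma}\psi_0^{n-j}\varphi^j=r^{(j-1)(a-\sigma)}\Psi^{n-j}(r^\sigma\varphi)^j ,$$
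and the power of $r$ is bounded. In the last term of \eqref{eq:FP}, a derivative on the cylinder costs at most a factor $r^{-a}$, and taking a difference in $\varphi$ costs a factor $r^{-\sigma}$. Both are absorbed by the weight $r^{1+\sigma}$.

It follows that, on this ball of $H^1_{1+\sigma}$, the map $\mathcal N$ is bounded by $C(L^{-\sigma}+\ep^2+\delta)$ and has Lipschitz constant $C(L^{-\sigma}+\ep+\delta)$. Choose $\ep$ small, and then $L^{-1}$ and $\delta$ small. By Lemma \ref{lem:inv} and the contraction principle, \eqref{eq:FP} has a solution. Expanding $(\psi_0+\varphi)^n$, we see that
\begin{equation}\label{eq:law}
\theta=\psi^n+\delta\,\Xi\,G(\psi)\quad\text{in }B(0,1),\qquad|\psi-r^{-a}\Psi|\lesssim r^{-\sigma}.
\end{equation}

\subsection{Proof of part (b)}
We have $\vartheta=W\cP\vartheta+\mathcal N(\vartheta)$, and $\cP$ gains one derivative locally. Bootstrapping shows that $\theta$, and hence $\psi$, is smooth away from the origin. By \eqref{eq:law}, $|\theta|\lesssim r^{-h}$. Since $h<3/2$, we get $\theta\in L^{4/3}\subset H^{-1/2}$.

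On each dyadic annulus near the origin, rescaled to unit size, $r^a\psi$ is bounded in $H^2$. By \eqref{eq:law}, $r^h\theta$ is then bounded there in $W^{1,p}$ for every finite $p$. By interpolation, the piece of $\theta$ at radius $r$ has $W^{s,p}$ norm $O(r^{2/p-h-s})$ for $0\le s\le1$. These bounds are summable over dyadic $r$ when $s<2/p-h$.

\subsection{Proof of part (a)}
Define $f=u\cdot\nabla\theta$ away from the origin. In the punctured unit ball, \eqref{eq:law} gives
$$f=\delta\,G(\psi)\,u\cdot\nabla\Xi .$$
On the support of $\nabla\Xi$ we have $|\Psi|\gtrsim1$. Since $\sigma<a$, it follows that $|\psi|\to\infty$ there as $r\to0$. So $f$ vanishes near the origin, and it extends to a smooth odd function on the torus.

Mollifying $\theta$ shows that the distribution $\cD Q(\theta,\theta)-f$ is supported at the origin. It is odd, so it suffices to test it with smooth odd functions $\Phi$. These satisfy $|\nabla^j\Phi|\lesssim|x|^{2-j}$ for $j\le2$. We may replace $\Phi$ by $\Phi\varrho(x/\ell)$, whose second derivatives are bounded uniformly in $\ell$. For small $\ell$, the pairing is therefore at most
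$$C\int_{B(0,2\ell)}|Q(\theta,\theta)| .$$
This tends to zero because $Q(\theta,\theta)\in L^1$. So the equation holds on the whole torus.

\subsection{Proof of part (c)}
Away from the origin, $f\psi=\dv(\psi\theta u)$. The radial component of $u$ is $-r^{-1}\partial_\phi\psi$. Apply the divergence theorem outside a small disk of radius $r$. By \eqref{eq:law},
$$\int f\psi=\int_0^{2\pi}\psi\theta\,\partial_\phi\psi\,d\phi=\delta\int_0^{2\pi}\Xi\,\partial_\phi\mathcal G(\psi)\,d\phi=-\delta\int_0^{2\pi}\mathcal G(\psi)\,\Xi'\,d\phi .$$
For small $r$, we have $\mathcal G(\psi)=1$ on the support of $\Xi'$ in the first quadrant. That quadrant therefore contributes $\delta$, and by symmetry so does each of the other three. Hence $\int f\psi=4\delta>0$. Dilating to $\T^2$ preserves the sign.\qed

\end{document}
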